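\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cE}{\mathcal E}
\newcommand{\1}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
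\newcommand{\KL}[2]{D(#1\,\|\,#2)}

\title{Gaussian Facet Counts in Random Polytopes\\ from Log-Concave Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\footnotesize
Let $F_N(\mu)$ be the expected number of facets of the convex hull of $N$
independent points with law $\mu$, and let $\gamma_n$ be the standard Gaussian
measure. We show that, for every full-dimensional log-concave probability
measure $\mu$ on $\R^n$ and every $N>n$,
\[
 N^{-C}F_N(\gamma_n)\leq F_N(\mu)\leq N^{C}F_N(\gamma_n),
\]
where $C$ is an absolute constant. In particular,
$F_N(\mu)=((4\pi+o(1))\log(N/n))^{(n-1)/2}$ uniformly in $\mu$ whenever
$N/n\to\infty$ and $\log N=o(n)$. The lower bound $(cn)^{n/2}$, obtained by
Brazitikos and Pafis for one sample size depending on $\mu$, is shown to hold
for every $N\geq e^n$.
Finally, two examples show that a power of $N$ is needed on both sides, and that
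the exponential rate ceases to be universal when $\log N$ is proportional to $n$.
\end{abstract}

\section{Introduction}

Let $\mu$ be a full-dimensional log-concave probability measure on $\R^n$, let
$N>n$, and let $X_1,\ldots,X_N$ be independent with law $\mu$. We study the
expected number of facets
\[
 F_N(\mu)=\E f_{n-1}\bigl(\conv\{X_1,\ldots,X_N\}\bigr)
\]
when the dimension is large. Precise results are known for rotationally
invariant models. For the standard Gaussian measure, B\"or\"oczky, Lugosi and
Reitzner \cite{BLR} obtained
\begin{equation}\label{eq:BLR}
 F_N(\gamma_n)=\Bigl((4\pi+o(1))\log\frac Nn\Bigr)^{(n-1)/2}
\end{equation}
as $n\to\infty$ and $N/n\to\infty$. The case of $N$ proportional to $n$ is
treated in \cite{LR}, and points on the sphere in \cite{BO}. Brazitikos and
Pafis \cite[Theorems~4.5 and~4.6]{BP} recently found estimates that hold for
every log-concave measure. They proved that
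\begin{equation}\label{eq:BP-upper}
 F_N(\mu)\leq C^nNn^{(n-3)/2}\qquad(N\geq2n),
\end{equation}
and that there is some $T\in[n,2n]$, depending on $\mu$, such that
\[
 F_N(\mu)\geq n^{n/2}e^{-Cn}\qquad\text{for }N=\lceil e^Tn^{3/2}\rceil .
\]
This determines $F_N(\mu)$ for one unspecified sample size, up to a factor
exponential in $n$.

Our aim is to treat all sample sizes and to remove the exponential factor
wherever this is possible. The main result, Theorem~\ref{thm:main}, states that
\begin{equation}\label{eq:intro-main}
 N^{-C}\leq\frac{F_N(\mu)}{F_N(\gamma_n)}\leq N^C
 \qquad\text{for all }n\geq1,\ N>n.
\end{equation}
For $N=2n$, say, the number of facets is exponential in $n$, and
\eqref{eq:intro-main} gives it up to a polynomial factor. More generally, every
log-concave measure has the Gaussian exponential rate as long as $\log N=o(n)$.
In that range \eqref{eq:BLR} holds for all of them, with the same constant
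$4\pi$.

We also prove, in Theorem~\ref{thm:order}, that
\[
 \Bigl(c\min\Bigl\{\log\frac Nn,\,n\Bigr\}\Bigr)^{(n-1)/2}\leq F_N(\mu)
 \leq\Bigl(C_b\log\frac Nn\Bigr)^{(n-1)/2},
\]
where the lower bound holds for all $N\geq2n$ and the upper bound for
$2n\leq N\leq e^{bn}$. Thus the order $n^{n/2}e^{O(n)}$ of \cite{BP} is attained
at every $N=e^{\Theta(n)}$.

The estimate \eqref{eq:intro-main} is optimal apart from the value of $C$. If
$N=\lfloor e^{\alpha n}\rfloor$ with $\alpha>0$ small and fixed, the ratio in
\eqref{eq:intro-main} is about $N^{1/2}$ for the Euclidean ball and about
$N^{-1/2}$ for the density $ce^{-|x|}$. For every fixed $\alpha>0$ these two
measures and $\gamma_n$ have three different exponential rates
(Proposition~\ref{prop:examples}).

In fixed dimension the picture is different. There the growth of the face
numbers depends on the measure through its wet parts, as in the work of
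B\'ar\'any and Larman \cite{BL}. Pafis \cite{Pafis} has recently extended this
description to all log-concave measures, building on \cite{GP}. The constants
in his estimates depend on $n$, so they address a different regime from ours.

We now outline the proof. As in \cite{BP}, we start from the
Blaschke--Petkantschin formula and a random simplex estimate. They reduce the
problem to the spherical average of $p^{n-1}\Delta$. Here $p$ is the mass of the
hyperplane section that cuts off a cap of measure $q$ in a given direction, and
$\Delta^2$ is the determinant of the covariance of that section. The error we
can afford is $e^{O(L)}$, where $L=\log(n/q)$. By a theorem of Dupin,
$p^{n-1}\Delta^2$ is the curvature function of a convex body, so the main task
is to change the exponent of $\Delta$ from $2$ to $1$. A stability estimate for
covariance matrices gives $|\log\Delta|\leq C\sqrt{nL}$ for $L\leq n$, and the
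remaining gain comes from averaging over directions. For $L\leq c\sqrt n$ we
absorb powers of $\Delta$ into a radial weight and use mean-width inequalities.
For larger $L$ we replace caps by exponential tilts and integrate the Cram\'er
transform, using stochastic localization for the lower bound and the reverse
logarithmic Sobolev inequality for the upper bound. The argument relies on two
results from 2026: the solution of the Kannan--Lov\'asz--Simonovits conjecture
\cite{BKL}, and Letwin's estimate for the moment-map Stein kernel \cite{Letwin}.

\section{Covariance matrices of log-concave measures}

\subsection{Notation and known results}

The constants $c,C,\ldots$, and those implicit in $O(\cdot)$ and $\asymp$, are
positive and absolute unless indicated. We write $\ent$ for differential
entropy, $\KL{\cdot}{\cdot}$ for relative entropy, $\sigma$ for the uniform
probability measure on $S^{n-1}$, and $h_S$ for the support function of a set
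$S$. The logarithmic Laplace transform of $\nu$ is $\Lambda_\nu$, and
$\Lambda_\nu^*$ is its Legendre transform.

A probability measure on $\R^d$ is \emph{regular} if it has density $e^{-V}$,
with $V$ smooth and $\varepsilon\,\Id\leq\nabla^2V\leq\varepsilon^{-1}\Id$ for
some $\varepsilon>0$. Affine images, marginals, sections, and exponential or
Gaussian tilts of regular measures are regular. Every full-dimensional
log-concave measure is a limit of regular ones in total variation. If $\nu$ is
regular, then $\nabla^2\Lambda_\nu$ is bounded above and below, and each
$x\in\R^d$ is the barycenter of exactly one exponential tilt of $\nu$, which we
denote by $\nu^x$. Every probability measure $\rho$ with barycenter $x$ satisfies
\begin{equation}\label{eq:pyth}
 \KL\rho\nu=\Lambda_\nu^*(x)+\KL{\rho}{\nu^x}.
\end{equation}

We use the following results.

\smallskip\noindent(A) \emph{The Poincar\'e inequality}
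\cite[Theorem~1.1]{BKL}; see also \cite{BK}. A log-concave vector $X$ satisfies
$\Var g(X)\leq C\norm{\Cov X}_{\rm op}\E|\nabla g(X)|^2$. Consequently, if
$\Cov X\leq2\,\Id$ and $g$ is $1$-Lipschitz, then $\E e^{c|g(X)-\E g(X)|}\leq2$.
For isotropic log-concave $Z$ we get $\Var\ip{BZ}Z\leq C\norm B_\HS^2$, and by
duality
\begin{equation}\label{eq:dual}
 \norm{\E\, g(Z)(Z\otimes Z-\Id)}_\HS\leq C\sqrt{\Var g(Z)}.
\end{equation}

\noindent(B) \emph{The slicing theorem} \cite{KLslicing}. A log-concave $\nu$ on
$\R^d$ has $\ent\nu=\frac12\log\det\Cov\nu+O(d)$.

\smallskip\noindent(C) \emph{A positive Stein kernel}. Let $Z$ be isotropic, with
density the restriction of a smooth positive log-concave function to an
ellipsoid. There is a positive semidefinite matrix $T=T(Z)$ with $\E T=\Id$ such
that
\[
 \E\ip Z{\nabla\psi(Z)}=\E\tr(T\,\nabla^2\psi(Z)),
 \qquad \E\tr(BTBT)\leq2\tr B^2
\]
for all smooth $\psi$ and symmetric $B$. The kernel is due to Fathi
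\cite{Fathi}, and the inequality is \cite[Theorem~2.5]{Letwin}; see also
\cite{CK,Bizeul}.

\smallskip\noindent(D) \emph{The reverse logarithmic Sobolev inequality}
\cite{AKSW}. A regular measure $\nu=e^{-V}dx$ on $\R^d$ satisfies
$\ent\nu+\frac12\int\log\det\nabla^2V\,d\nu\leq\frac d2\log(2\pi e)$.

\smallskip\noindent(E) \emph{Classical estimates} (see \cite{BGVV}). In dimensions
$1$ and $2$, an isotropic log-concave density is at most $Ce^{-c|y|}$, and at
least $c$ for $|y|\leq c$. In dimension $1$ it is at most $1$, and at least
$c\min\{q,1-q\}$ at the point with tail $q$. We also use Gr\"unbaum's lemma and
Borell's comparison of the moments of seminorms.

\subsection{A stability estimate}

The next lemma combines (C) with the displacement convexity of entropy
\cite{McCann}, in the quantitative form used by Cordero-Erausquin \cite{CE}.
Related bounds for covariance determinants and for small-ball deviations appear
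in \cite[Lemma~5.1]{GP} and \cite{BM}. In this subsection $\nu_0,\nu_1$ are
regular measures on $\R^d$, and $a_1,\ldots,a_d$ are the eigenvalues of
$\Cov(\nu_0)^{-1}\Cov(\nu_1)$.

\begin{lemma}\label{lem:midpoint}
Suppose that
\begin{equation}\label{eq:midpoint}
 \ent\frac{X_0+X_1}2\leq\frac{\ent\nu_0+\ent\nu_1}2+\delta
\end{equation}
for every coupling $(X_0,X_1)$ of $\nu_0$ and $\nu_1$ whose midpoint has a
density. Then $\sum_i\min\{1,\log^2a_i\}\leq C\delta$.
\end{lemma}

\begin{proof}
We may assume that $\nu_0$ is isotropic and that $\nu_1$ is centered with
covariance $\operatorname{diag}(a_i)$. Fix $B=\operatorname{diag}(b_i)$ with
$b_i>0$, and let $\nabla\psi$ be the Brenier map from $\nu_0$ to the image of
$\nu_1$ under $B$. By Caffarelli's regularity and contraction theorems (see
\cite{Caffarelli}), $\psi$ is smooth and its Hessian is bounded above and below.
Put
\[
 X_1=B^{-1}\nabla\psi(X_0),\qquad S=B^{-1/2}\nabla^2\psi(X_0)B^{-1/2}.
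\]
Both $X_1$ and $(X_0+X_1)/2$ are diffeomorphic images of $X_0$, with Jacobians
$\det S$ and $\det((\Id+S)/2)$. Hence
\[
 \delta\geq\E\Bigl[\log\det\frac{\Id+S}2-\frac12\log\det S\Bigr]
 \geq c\,\E\norm{(\Id-S)_+}_\HS^2 .
\]
If $X_0$ were as in (C), the positivity of $T$ and the inequality
$S\geq\Id-(\Id-S)_+$ would give
\[
 \E\ip{X_0}{\nabla\psi(X_0)}=\E\tr(B^{1/2}TB^{1/2}S)
 \geq\tr B-\sqrt2\,\norm B_\HS\bigl(\E\norm{(\Id-S)_+}_\HS^2\bigr)^{1/2}.
\]
The inequality between the two ends extends to our $X_0$: keep $\psi$ fixed,
restrict $\nu_0$ to large balls, normalize, and pass to the limit. The left-hand
side equals $\E\ip{X_0}{BX_1}\leq\sum b_i\sqrt{a_i}$. Therefore
$\sum b_i(1-\sqrt{a_i})\leq C\sqrt\delta\,\norm B_\HS$. Letting
$b_i\to(1-\sqrt{a_i})_+$ gives $\sum(1-\sqrt{a_i})_+^2\leq C\delta$. The
eigenvalues larger than $1$ are handled by exchanging $\nu_0$ and $\nu_1$.
\end{proof}

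\begin{proposition}\label{prop:stability}
If $D=\KL{\nu_1}{\nu_0}$, then
\begin{equation}\label{eq:stability}
 \sum_i\min\{|\log a_i|,\log^2a_i\}\leq CD,
 \qquad
 \Bigl|\sum_i\log a_i\Bigr|\leq C(\sqrt{dD}+D).
\end{equation}
If moreover $\Cov\nu_0\leq2\,\Id$, then for every orthogonal projection $\Pi$,
\begin{equation}\label{eq:projection}
 \int|\Pi y|^2d\nu_1\leq C\Bigl(\int|\Pi y|^2d\nu_0+1+D^2\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Write $\nu_0=e^{-V}dy$. For the midpoint $Z$ of any coupling,
\[
 \ent Z\leq\E V(Z)\leq\tfrac12\bigl(\E V(X_0)+\E V(X_1)\bigr)
 =\tfrac12(\ent\nu_0+\ent\nu_1+D).
\]
So Lemma~\ref{lem:midpoint} applies with $\delta=D/2$. It controls the
eigenvalues in $[1/e,e]$, and shows that the number $k$ of eigenvalues larger
than $e$ is at most $CD$. Make $\nu_0$ isotropic and project both measures on
the span of these $k$ eigenvectors. Relative entropy does not increase, so the
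projections also satisfy \eqref{eq:midpoint}. For the independent coupling,
$\ent Z\geq\max_j\ent X_j-k\log2$. Thus the entropies of the two projections
differ by at most $D+2k\log2$, and (B) gives $\sum_{a_i>e}\log a_i\leq CD$. The
eigenvalues below $1/e$ are treated in the same way. The second estimate in
\eqref{eq:stability} follows by Cauchy--Schwarz.

The exponential moment in (A) and the variational formula for relative entropy
give $\int|\Pi y|\,d\nu_1\leq\int|\Pi y|\,d\nu_0+C(1+D)$. Borell's lemma now
yields \eqref{eq:projection}.
\end{proof}

\subsection{Central sections}

\begin{lemma}\label{lem:central}
Let $\rho$ be isotropic and regular on $\R^n$, and assume that both sides of the
hyperplane $\{y_1=r\}$ have measure at least $1/e$. Let $g$ be the density of
$y_1$. Let $b_v\in\R^n$ and $A_v$ be the barycenter and the
$(n-1)\times(n-1)$ covariance matrix of $\rho$ conditioned on $\{y_1=v\}$. If
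$|v-r|\leq1/8$, then
\[
 g(v)\asymp1,\quad |b_v|\leq C,\quad \Lambda_\rho^*(b_v)\leq C,\quad
 A_v\geq c\,\Id,\quad \norm{A_v-\Id}_\HS\leq C.
\]
\end{lemma}

\begin{proof}
By (E), $g(v)\asymp1$ for $|v-r|\leq1/4$. Consider the marginal of $\rho$ on a
plane containing $e_1$. Its conditional densities at these levels are at most
$Ce^{-c|y|}$. Since the plane is arbitrary, $|b_v|\leq C$ and
$c\,\Id\leq A_v\leq C\,\Id$ for $|v-r|\leq1/4$.

Let $|v-r|\leq1/8$. By (E), the planar density is at least $c$ at the
projections of $b_{v\pm1/8}$, and on a segment of length $c$, orthogonal to
$e_1$, centered at the projection of $b_v$. By log-concavity it is at least $c$
on a disc of radius $c$ around the latter point. So every half-space containing
$b_v$ has measure at least $c$, and Chernoff's inequality gives
$\Lambda_\rho^*(b_v)\leq C$.

Write $\rho=e^{-V}dy$ and use the convexity of $V$ as in the previous proof.
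This shows that the sections at $r$ and $v$ satisfy \eqref{eq:midpoint} with
$\delta=\log\bigl(g(\frac{r+v}2)/\sqrt{g(r)g(v)}\bigr)\leq C$. Hence
$\norm{A_v-A_r}_\HS\leq C$. By \eqref{eq:dual}, applied to the indicator of the
slab $\{|y_1-r|\leq1/8\}$, the second-moment matrix of $(y_2,\ldots,y_n)$ on
this slab is within Hilbert--Schmidt distance $C$ of $\Id$. Since $|b_v|\leq C$,
it is also within distance $C$ of an average of the $A_v$. The last estimate
follows.
\end{proof}

\subsection{Stochastic localization}

We use Eldan's process \cite{Eldan}, as presented in \cite{KLnotes}. Let $\mu$ be
isotropic and regular on $\R^n$, and let $X\sim\mu$ be independent of a Brownian
motion $(B_s)$. Set $Y_s=sX+B_s$. The conditional law $\rho_s$ of $X$ given
$Y_s$ is
\[
 d\rho_s(y)=\exp\bigl(\ip{Y_s}y-s|y|^2/2-Z_s\bigr)\,d\mu(y),
\]
where $Z_s$ normalizes the measure. Denote its barycenter by $a_s$ and its
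covariance by $\Gamma_s$. By \cite[Theorem~61]{KLnotes},
\begin{equation}\label{eq:opnorm}
 \Prob(\norm{\Gamma_s}_{\rm op}\geq2)\leq e^{-c/s}\qquad(0<s\leq c/\log^2n).
\end{equation}

\begin{lemma}\label{lem:SL}
For every $s>0$,
\[
 -Cns\leq\E\log\det\Gamma_s\leq0,\quad \E|a_s|^2\leq Cns,\quad
 \E\KL{\rho_s}\mu\leq\frac{ns}2,\quad \E Z_s\leq Cns^2 .
\]
\end{lemma}

\begin{proof}
We have $\E\tr\Gamma_s=n-\E|a_s|^2\leq n$, so $\E\log\det\Gamma_s\leq0$. The
covariance satisfies $d\Gamma_s=\sum_kT_k\,dW_k-\Gamma_s^2\,ds$, where $W$ is a
Brownian motion and $T_k=\int(y-a_s)_k(y-a_s)^{\otimes2}d\rho_s$. By
\eqref{eq:dual}, the drift of $\log\det\Gamma_s$ is
\[
 -\tr\Gamma_s-\frac12\sum_k\norm{\Gamma_s^{-1/2}T_k\Gamma_s^{-1/2}}_\HS^2
 \geq-C\tr\Gamma_s .
\]
This proves the first estimate, and with it
$\E\tr\Gamma_s\geq n+\E\log\det\Gamma_s\geq n-Cns$. The other three now follow,
since
\[
 \frac{ns}2-\E Z_s=\E\KL{\rho_s}\mu=\frac12\int_0^s\E\tr\Gamma_v\,dv .
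\]
The last equality is the formula for the mutual information of a Gaussian
channel \cite{GSV}.
\end{proof}

\section{Caps and exponential tilts}

For $u\in S^{n-1}$ and $0<q<1$, define $r=r(u,q)$ by requiring that the cap
$H^+=\{y:\ip yu\geq r\}$ has $\mu$-measure $q$. Let $p=p(u,q)$ be the integral
of the density over the boundary hyperplane $H$. Let $\E_H$ denote expectation
for the normalized restriction of the density to $H$. Let $b\in\R^n$ be the
barycenter of this restriction and $A$ its covariance on $u^\perp$. Set
\[
 \Delta=\sqrt{\det A},\qquad J_\mu(q)=\int_{S^{n-1}}p^{n-1}\Delta\,d\sigma(u).
\]
Then $\partial_qr=-1/p$, the function $q\mapsto p(u,q)$ is concave, and
$p(u,q)=p(-u,1-q)$. For $\gamma_n$ we have $\Delta=1$ and $p=I(q)$, the Gaussian
isoperimetric function. Recall that $I(q)/q\leq\sqrt{2\log(1/q)}$, and that the
two sides are comparable for $q\leq3/4$.

\subsection{A random simplex estimate}

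The next lemma refines \cite[Lemma~4.1]{BP}, where the loss is exponential in $n$.

\begin{lemma}\label{lem:BP}
For every full-dimensional log-concave $\mu$ on $\R^n$ and $N>n\geq2$,
\begin{equation}\label{eq:facet}
 F_N(\mu)=n^{O(1)}(2\pi)^{n/2}\binom Nn\int_0^1(1-q)^{N-n}J_\mu(q)\,dq .
\end{equation}
\end{lemma}

\begin{proof}
Let $V$ be $(n-1)!$ times the volume of the simplex spanned by $n$ independent
points from the section $H$. The Blaschke--Petkantschin formula \cite{SW}, with
$|dr|=dq/p$, gives
\[
 F_N(\mu)=\binom Nn|S^{n-1}|\int_0^1(1-q)^{N-n}\int_{S^{n-1}}p^{n-1}\,\E V\,d\sigma\,dq .
\]
Since $|S^{n-1}|\sqrt{n!}=n^{O(1)}(2\pi)^{n/2}$, it suffices to show that
$\E V=n^{O(1)}\sqrt{n!}\,\Delta$. We may assume that the section is isotropic in
$\R^{n-1}$. Then $V$ is the absolute determinant of $n$ independent vectors
$(1,Z_j)$, which is the product of the distances from each vector to the span of
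its predecessors. Conditionally on the predecessors, such a distance is
$\sqrt Q$ with $Q=|\Pi(1,Z)|^2$, where $\Pi$ is a projection of rank
$k=n,n-1,\ldots,1$. We have $\E Q=k$, and $\Var Q\leq Ck$ by (A). By H\"older's
inequality,
\[
 \sqrt k\geq\E\sqrt Q\geq(\E Q)^{3/2}(\E Q^2)^{-1/2}\geq\sqrt k\,(1+C/k)^{-1/2}.
\]
Multiplying over $k$ completes the proof.
\end{proof}

From here to the end of Section~\ref{sec:small}, $\mu$ is isotropic and regular,
$n$ exceeds a sufficiently large absolute constant, and $\Lambda=\Lambda_\mu$.

\subsection{The bodies of barycenters}

Consider the convex bodies
\[
 K_q=\Bigl\{\int\chi(y)\,y\,d\mu(y):0\leq\chi\leq1,\ \int\chi\,d\mu=q\Bigr\},
 \qquad M_t=e^tK_{e^{-t}} .
\]
The $M_t$ are the metronoids, or Ulam floating bodies, of $\mu$ \cite{HSW}. The
boundary point of $K_q$ with normal $u$ is $\int_{H^+}y\,d\mu$, and
$h_{K_q}(u)=\int_0^qr(u,v)\,dv$. If $u$ moves with velocity $e\perp u$ while $q$
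is fixed, then $r$ moves with velocity $\ip be$, and the boundary point moves
with velocity $p\,\E_H[\ip{y-b}e\,y]=pAe$. Hence
\begin{equation}\label{eq:Dupin}
 \nabla^2h_{K_q}(u)=pA\ \text{ on }u^\perp,\qquad dS_{K_q}=p^{n-1}\Delta^2\,du,
\end{equation}
where $dS$ is the area element of the boundary and $du=|S^{n-1}|\,d\sigma$. This
is Dupin's theorem on the surface of centers (see \cite{Ryabogin}). The
computation holds for any positive continuous density with Gaussian decay.

Monotonicity of surface area and Aleksandrov's inequality \cite{Schneider} show
that, for every convex body $K$ and compact set $S$,
\begin{equation}\label{eq:Aleksandrov}
 \mathcal H^{n-1}(\partial K\cap S)\leq|S^{n-1}|\Bigl(\int h_S\,d\sigma\Bigr)^{n-1}.
\end{equation}

By log-concavity, $t\mapsto r(u,e^{-t})$ is concave and increasing. So is
$h_{M_t}(u)=\int_0^\infty r(u,e^{-t-y})e^{-y}dy$, which vanishes at $t=0$. Since
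marginal densities are at most $1$,
\begin{equation}\label{eq:speed}
 \partial_th_{M_t}(u)=h_{M_t}(u)-r(u,e^{-t})\geq e^{-t}/2 .
\end{equation}
Thus every $x\neq0$ is the barycenter of exactly one cap. We denote the measure
of this cap by $e^{-\tau(x)}$ and put $\tau(0)=0$. Then $M_t=\{\tau\leq t\}$, and
$\Lambda^*\leq\tau$ by \eqref{eq:pyth}.

For $0<q\leq1/2$ set $L=\log(n/q)$. On the pairs $(u,q')$ with
$(1-1/n)q\leq q'\leq q$, define the measure
\[
 d\omega_q=\frac n{qI(q)^{n-1}}\;p^{n-1}\Delta^2\,d\sigma(u)\,dq',
\]
where $p$ and $\Delta$ are evaluated at $(u,q')$. In Sections~\ref{sec:large}
and~\ref{sec:small} we prove that
\begin{equation}\label{eq:key}
 \int\Delta^{\pm1}\,d\omega_q\leq e^{CL},\qquad\int d\omega_q\geq e^{-CL}.
\end{equation}

\subsection{Comparison of a cap with a tilt}

As in \cite{Klartag,BP}, we shall work with the covariances of the tilts. For
$x\in\R^n$ put
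\[
 \theta_x=\nabla\Lambda^*(x),\quad\Sigma_x=\Cov\mu^x=(\nabla^2\Lambda^*(x))^{-1},\quad
 \phi(x)=-\tfrac12\log\det\Sigma_x,\quad\lambda(x)=|\Sigma_x^{1/2}\theta_x| .
\]
The identity $e^{\Lambda^*(x)}=\int e^{-\ip{\theta_x}{y-x}}d\mu^x(y)$ and (E)
give, as in \cite[Lemma~4.3]{BP},
\begin{equation}\label{eq:lambda}
 \lambda(x)\leq C(1+\Lambda^*(x)).
\end{equation}
This bound does not require isotropy. For a positive definite matrix $M$ write
$\Theta(M)=\tr(M-\Id)-\log\det M\geq0$, and set
\[
 \cE(x)=|x|^2+\Theta(\Sigma_x),\qquad\cE_H=|b|^2+\Theta(A).
\]

\begin{lemma}\label{lem:cap}
Let $x$ be the barycenter of a cap with normal $u$ and measure $q\leq1/2$. Then
\begin{align}
 \tau(x)&=\Lambda^*(x)+\log(1+\lambda(x))+O(1),\label{eq:cap-a}\\
 \log\Delta&=-\phi(x)-\tfrac12\log\ip{\Sigma_xu}u+O(\sqrt n),\label{eq:cap-b}\\
 \cE_H&\leq C(1+\cE(x)).\label{eq:cap-c}
\end{align}
\end{lemma}

\begin{proof}
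Let $\rho$ be the tilt of $\mu$ with parameter $su$. If $r>0$, choose $s>0$ so
that the barycenter of $\rho$ lies on $H$; otherwise take $s=0$. By Gr\"unbaum's
lemma, Lemma~\ref{lem:central} applies to $H$ in coordinates where $\rho$ is
isotropic. The measures $\mu$ and $\rho$ have the same normalized section on $H$.

Put $Y=s(\ip yu-r)$. The normalized restriction of $\mu$ to the cap is
proportional to $e^{-Y}\1_{H^+}\rho$. It is therefore a mixture of the
normalized restrictions of $\rho$ to slabs adjacent to $H$. In the isotropic
coordinates of $\rho$, a slab of width at least $1/8$ has measure at least $c$,
and the barycenter of a thinner slab is an average of the points $b_v$ of
Lemma~\ref{lem:central}. In both cases the barycenter has norm at most $C$, and
$\Lambda_\rho^*\leq C$ there. By convexity the same is true of $x$. In
particular,
\[
 \KL{\mu^x}\rho=\Lambda_\rho^*(x)\leq C .
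\]
Let $\Sigma=\Cov\rho$. Call two positive matrices \emph{close} if one has the
form $M^{1/2}SM^{1/2}$, where $M$ is the other, $S\geq c\,\Id$ and
$\norm{S-\Id}_\HS\leq C$. By Proposition~\ref{prop:stability}, $\Sigma$ and
$\Sigma_x$ are close.

Let $\lambda'=s|\Sigma^{1/2}u|$. Applying \eqref{eq:lambda} to $\rho$ gives
$|\Sigma_x^{1/2}(\theta_x-su)|\leq C$, so $1+\lambda(x)\asymp1+\lambda'$. By
Lemma~\ref{lem:central} and (E),
\[
 q=e^{\Lambda(su)-sr}\int_{H^+}e^{-Y}d\rho\asymp\frac{e^{\Lambda(su)-sr}}{1+\lambda'},
 \qquad\int_{H^+}Ye^{-Y}d\rho\leq\frac C{1+\lambda'} .
\]
Thus $0\leq s(\ip xu-r)\leq C$. Since
$\Lambda^*(x)=\Lambda_\rho^*(x)+s\ip xu-\Lambda(su)$, we obtain \eqref{eq:cap-a}.

By Lemma~\ref{lem:central}, $A$ is close to the Schur complement
$\Sigma'=\Sigma-\Sigma u\otimes\Sigma u/\ip{\Sigma u}u$, regarded as an operator
on $u^\perp$. We have $\det\Sigma'=\det\Sigma/\ip{\Sigma u}u$, and the
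log-determinants of close matrices differ by $O(\sqrt n)$. This proves
\eqref{eq:cap-b}.

Finally, $\tr\Sigma'\leq\tr\Sigma-\ip{\Sigma u}u$, so
$\Theta(\Sigma')\leq\Theta(\Sigma)$. For close matrices,
\[
 \Theta(M^{1/2}SM^{1/2})=\Theta(M)+\Theta(S)+\tr\bigl((M-\Id)(S-\Id)\bigr)
 \leq C(1+\Theta(M)),
\]
because $\norm{M-\Id}_\HS\leq C(1+\Theta(M))$. Hence
$\Theta(A)\leq C(1+\Theta(\Sigma_x))$. Also
$|b-x|^2\leq C\norm\Sigma_{\rm op}\leq C(1+\Theta(\Sigma_x))$, and
\eqref{eq:cap-c} follows.
\end{proof}

By \eqref{eq:lambda}, the relation \eqref{eq:cap-a} also holds when
$\tau(x)<\log2$. Since $\KL{\mu^x}\mu=\Lambda^*(x)\leq\tau(x)$,
Proposition~\ref{prop:stability} and \eqref{eq:cap-b} give, for $q\leq1/2$,
\begin{equation}\label{eq:pointwise}
 |\log\Delta+\phi(x)|\leq C(\sqrt n+\tau(x)),\qquad
 |\phi(x)|+|\log\Delta|\leq C\bigl(\sqrt{n\tau(x)}+\tau(x)\bigr).
\end{equation}

\section{Caps of large measure}\label{sec:large}

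In this section $q\leq1/2$ and $L\leq c_0\sqrt n$, where $c_0$ is a small
absolute constant. The constants in the two lemmas below do not change when
$c_0$ is decreased. We regard $\cE=\cE(x)$ as a function of $(u,q')$ through the
barycenter $x$ of the cap. These barycenters lie in $M_t$, where
$t=1+\log(1/q)\leq L$.

\subsection{Caps with large variance}

\begin{lemma}\label{lem:outliers}
We have $\cE\leq CL^2$ on $M_t$. Moreover, there is $C_1$ such that, for
$k\geq C_1L$,
\[
 \omega_q(k\leq\cE\leq2k)\leq\exp(-cn\sqrt k/L).
\]
\end{lemma}

\begin{proof}
Let $x\in M_t$. Let $\Pi$ be the projection on the span of $x$ and of the
eigenvectors of $\Sigma_x$ with eigenvalue larger than $2$. By
\eqref{eq:stability}, $\Pi$ has rank at most $CL$, and
$\cE(x)\leq CL+\int|\Pi y|^2d\mu^x$. So \eqref{eq:projection} gives
\begin{equation}\label{eq:E-D}
 \cE(x)\leq C\bigl(L+\KL{\mu^x}\rho^2\bigr)
\end{equation}
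for every regular $\rho$ with covariance at most $2\,\Id$ and barycenter of norm
$O(\sqrt L)$. Taking $\rho=\mu$ proves the first claim.

Let $S=\{x\in M_t:k\leq\cE(x)\leq2k\}$. We may assume that $S$ is non-empty, so
that $k\leq CL^2$. Run stochastic localization up to time $s=2t/n$. By
\eqref{eq:opnorm} and Lemma~\ref{lem:SL}, with probability at least $1/2$ the
estimate \eqref{eq:E-D} applies to $\rho=\rho_s$. On this event
$\KL{\mu^x}{\rho_s}\geq c\sqrt k$ for all $x\in S$, provided $C_1$ is large. For
$x\in S$ we have
\[
 \ip{Y_s}x=\Lambda^*(x)+\frac s2\int|y|^2d\mu^x+Z_s-\KL{\mu^x}{\rho_s},
\]
and $\int|y|^2d\mu^x=n-2\phi(x)+\cE(x)\leq n+C\sqrt{nL}+2k$. Consequently,
\[
 \E h_S(Y_s)\leq2t+\frac{Ct}n\bigl(\sqrt{nL}+k+t\bigr)-\frac c2\sqrt k
 \leq2t-\frac c4\sqrt k ,
\]
because the middle term is at most $Cc_0\sqrt k$. By Jensen's inequality,
\[
 \E h_S(Y_s)\geq\E h_S(B_s)\geq\sqrt{s(n-1)}\int h_S\,d\sigma .
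\]
The Gaussian tail estimate gives $\sqrt{2t}\leq(I(q)/q)\exp(C\log(2t)/t)$. Since
$k\geq C_1t$, for large $C_1$ we conclude that
\[
 \int h_S\,d\sigma\leq\frac{I(q)}q\exp(-c\sqrt k/L).
\]
Now apply \eqref{eq:Dupin} and \eqref{eq:Aleksandrov} to $K_{q'}$ and the set
$q'S$, and average over $q'$.
\end{proof}

\subsection{A weighted mean-width estimate}

\begin{lemma}\label{lem:weight}
For $|\beta|\leq4$ we have $\int\Delta^\beta e^{-C\cE}\,d\omega_q\leq e^{CL}$.
\end{lemma}

\begin{proof}
Put $R(y)=|y|/\sqrt n-1$, let $\tilde R$ be its truncation to $[-1/2,1/2]$, and
let $w=e^{\beta\tilde R}\in[e^{-2},e^2]$. For a hyperplane $H$, let $A_w$ be the
covariance of the normalized section of $w\mu$. We first show that, on the
support of $\omega_q$,
\begin{equation}\label{eq:weight-local}
 (\E_Hw)^n\det A_w\geq\Delta^{2+\beta}e^{-C(L+\cE)} .
\end{equation}
We have $\E_H|y|^2=n-1+2\log\Delta+\cE_H$, and $\Var_H|y|^2\leq C(n+\cE_H^2)$ by
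(A). Since $|R|\leq\bigl||y|^2/n-1\bigr|$ and $\cE\leq Cn$, the estimates
\eqref{eq:cap-c} and \eqref{eq:pointwise} give
\[
 n\,\E_HR^2\leq C(L+\cE).
\]
Also $n\tilde R=\frac12(|y|^2-n)+O(nR^2)$. Thus
$n\,\E_H\tilde R=\log\Delta+O(L+\cE)$, and Jensen's inequality yields
$(\E_Hw)^n\geq\Delta^\beta e^{-C(L+\cE)}$. The matrix $A^{-1/2}A_wA^{-1/2}$ is at
least $e^{-4}\Id$. By \eqref{eq:dual}, its Hilbert--Schmidt distance from $\Id$
is at most $C\sqrt{\Var_Hw}\leq C\sqrt{(L+\cE)/n}$. Its log-determinant is
therefore at least $-C\sqrt{L+\cE}$, and \eqref{eq:weight-local} follows.

Next consider the convex set
\[
 S=\Bigl\{\int\chi(y)w(y)\,y\,d\mu(y):0\leq\chi\leq1,\ \int\chi\,d\mu\leq q\Bigr\}.
\]
For $0<v<\int w\,d\mu$, let $K_v^w$ be the body $K_v$ built from $w\mu$. Its
boundary points coming from caps of $\mu$-measure $q'\leq q$ belong to $S$. Apply
\eqref{eq:Dupin} and \eqref{eq:Aleksandrov} to $K_v^w$ and integrate over $v$.
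For fixed $u$ we have $dv=(\E_Hw)\,dq'$, so
\begin{equation}\label{eq:weight-global}
 \int_0^q\int_{S^{n-1}}p^{n-1}(\E_Hw)^n\det A_w\,d\sigma\,dq'
 \leq e^2\Bigl(\int h_S\,d\sigma\Bigr)^{n-1}.
\end{equation}

It remains to estimate the mean width. Let $g$ be a standard Gaussian variable,
with density $\varphi$, and choose $z\geq0$ with $\Prob(g\geq z)=q$. Put
$\Psi(\xi)=\E(\xi g-z)_+$, so that $qz+\Psi(1)=\varphi(z)=I(q)$. Let
$G\sim\gamma_n$ and $X\sim\mu$ be independent. From
$h_S(G)\leq qz\sqrt n+\E_X(w(X)\ip XG-z\sqrt n)_+$ we get
\[
 \E h_S(G)\leq\sqrt n\,\bigl(qz+\E\Psi(\xi)\bigr),\qquad
 \xi=\max\bigl\{\tfrac12,\ (1+R(X))w(X)\bigr\}.
\]
Here $\xi-1=(1+\beta)R+O(R^2)$ and $|\xi-1|\leq C|R|$. By (A) and the identity
$2\E R+\E R^2=0$, we have $|\E R|\leq C/n$ and $\E e^{c\sqrt n|R|}\leq C$.
Moreover $\Psi'(1)=\varphi(z)$, and for $\eta\geq1/2$
\[
 \Psi''(\eta)=z^2\eta^{-3}\varphi(z/\eta)\leq8z^2\varphi(z)e^{z^2|\eta-1|}.
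\]
Since $z^2\leq2L\leq2c_0\sqrt n$, Taylor's formula gives
$\E\Psi(\xi)\leq\Psi(1)+CI(q)L/n$. As $\E|G|\geq\sqrt{n-1}$, it follows that
$\int h_S\,d\sigma\leq I(q)(1+CL/n)$. Together with \eqref{eq:weight-local} and
\eqref{eq:weight-global}, this proves the lemma.
\end{proof}

\subsection{The estimate for large caps}

\begin{proposition}\label{prop:large}
If $c_0$ is small enough, \eqref{eq:key} holds whenever $q\leq1/2$ and
$L\leq c_0\sqrt n/3$.
\end{proposition}

\begin{proof}
First assume only that $L\leq c_0\sqrt n$, and let $K$ be a large absolute
constant. Lemma~\ref{lem:weight} with $\beta=0$ gives
$\omega_q(\cE\leq C_1L)\leq e^{CL}$. For $k\leq CL^2$ we have
$n\sqrt k/L\geq ck/c_0^2$. So, if $c_0$ is small in terms of $K$, summing
Lemma~\ref{lem:outliers} over dyadic values of $k$ gives
\begin{equation}\label{eq:E-moment}
 \int e^{K\cE}\,d\omega_q\leq e^{CL}.
\end{equation}
By Lemma~\ref{lem:weight} and Cauchy--Schwarz,
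$\int\Delta^\beta d\omega_q\leq e^{CL}$ for $|\beta|\leq2$. This includes the
upper bounds in \eqref{eq:key}.

The lower bound will be deduced from the case $\beta=-2$. By concavity,
$p(u,q')\geq(1-1/n)p(u,q)$ on the support of $\omega_q$. Hence
$\int p(u,q)^{n-1}d\sigma\leq I(q)^{n-1}e^{CL}$. Write
$L(v)=\log(n/\min\{v,1-v\})$ and $v_0=ne^{-c_0\sqrt n}$. By Jensen's inequality
and symmetry,
\[
 \int\frac{d\sigma(u)}{p(u,v)}\geq\frac{1-CL(v)/n}{I(v)}\qquad(v_0\leq v\leq1-v_0).
\]
The function $v\mapsto h_{K_v}(u)$ vanishes at $0$ and $1$, and its second
derivative is $-1/p$. The function $I$ vanishes at $0$ and $1$, and $I''=-1/I$.
With $\mathsf G(q',v)=\min\{q',v\}-q'v$, we therefore have
\[
 h_{K_{q'}}(u)=\int_0^1\frac{\mathsf G(q',v)}{p(u,v)}\,dv,\qquad
 I(q')=\int_0^1\frac{\mathsf G(q',v)}{I(v)}\,dv .
\]
Now let $L\leq c_0\sqrt n/3$ and $(1-1/n)q\leq q'\leq q$, so that $v_0\leq q'/n$.
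Since $\mathsf G(q',v)\leq\min\{v,1-v\}\leq CI(v)$, the two discarded ranges of
$v$ contribute at most $Cv_0$ to $I(q')$. For the same reason,
\[
 \int_0^1\mathsf G(q',v)\frac{L(v)}{I(v)}\,dv
 \leq L(q')I(q')+C\int_0^{q'}\log\frac{q'}v\,dv\leq CL\,I(q').
\]
It follows that $\int h_{K_{q'}}d\sigma\geq I(q)(1-CL/n)$.

The average of $\tr\nabla^2h$ over the sphere is $n-1$ times the average of $h$.
Also $(\tr A/(n-1))^{n-1}\leq e^{\tr(A-\Id)}\leq\Delta^2e^{\cE_H}$. By
\eqref{eq:Dupin} and Jensen's inequality,
\[
 \int p^{n-1}\Delta^2e^{\cE_H}d\sigma
 \geq\Bigl(\int\frac{p\tr A}{n-1}\,d\sigma\Bigr)^{n-1}
 =\Bigl(\int h_{K_{q'}}d\sigma\Bigr)^{n-1}\geq I(q)^{n-1}e^{-CL}.
\]
Thus $\int e^{\cE_H}d\omega_q\geq e^{-CL}$. By \eqref{eq:cap-c},
\eqref{eq:E-moment} and Cauchy--Schwarz, $\int d\omega_q\geq e^{-CL}$.
\end{proof}

\section{Caps of small measure}\label{sec:small}

Let $\eta_m$ be the probability measure with density proportional to
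$e^{-m\Lambda^*}$, and let $\E_m$ denote its expectation. Below, $m_0$ is a
sufficiently large absolute constant, and $c_1=c_0/6$.

\subsection{Integrals of the Cram\'er transform}

\begin{proposition}\label{prop:cramer}
For $m\geq m_0$ and $|\beta|\leq4$,
\[
 \int_{\R^n}e^{-m\Lambda^*+\beta\phi}\,dx=(2\pi/m)^{n/2}e^{O(n/m)} .
\]
\end{proposition}

\begin{proof}
We first show that $\phi$ is concentrated, by the argument of Maurey
\cite{Maurey} and Bobkov--Ledoux \cite{BobkovLedoux}. Let $z=(x_0+x_1)/2$ and
$D_j=\KL{\mu^{x_j}}{\mu^z}$. Then
$\Lambda^*(x_0)+\Lambda^*(x_1)-2\Lambda^*(z)=D_0+D_1$. By
Proposition~\ref{prop:stability},
\[
 4|\phi(x_j)-\phi(z)|\leq C(\sqrt{nD_j}+D_j)\leq mD_j+Cn/m .
\]
The Pr\'ekopa--Leindler inequality gives
$\E_me^{\beta\phi}\,\E_me^{-\beta\phi}\leq e^{Cn/m}$. Writing
$\bar\phi=\E_m\phi$, we obtain from Jensen's inequality
\begin{equation}\label{eq:phi-conc}
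 1\leq\E_me^{\beta(\phi-\bar\phi)}\leq e^{Cn/m}.
\end{equation}
Set $\ell(m)=\log\int e^{-m\Lambda^*}dx-\frac n2\log(2\pi/m)$. It remains to show
that $\ell$ and $\bar\phi$ are $O(n/m)$.

Run stochastic localization up to time $s=1/m$. Let $Q$ be the law of $a_s$, and
put $\bar D=\E\KL{\rho_s}{\mu^{a_s}}$. The map $Y_s\mapsto a_s$ is the gradient
of a strictly convex function with Hessian $\Gamma_s$. Hence, by
Lemma~\ref{lem:SL} and \eqref{eq:pyth},
\[
 \ent Q=\ent Y_s+\E\log\det\Gamma_s\geq\frac n2\log\frac{2\pi e}m-\frac{Cn}m,
 \qquad\E\Lambda^*(a_s)\leq\frac n{2m}-\bar D .
\]
These two estimates give
\begin{equation}\label{eq:reference}
 \KL Q{\eta_m}+m\bar D\leq\ell(m)+Cn/m .
\end{equation}
In particular $\ell\geq-Cn/m$. Comparing $\Gamma_s$ with $\Sigma_{a_s}$ by
Proposition~\ref{prop:stability}, we get $|\E\phi(a_s)|\leq m\bar D/4+Cn/m$. The
variational formula for relative entropy and \eqref{eq:phi-conc}, with
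$\beta=\pm4$, give $|\E\phi(a_s)-\bar\phi|\leq\KL Q{\eta_m}/4+Cn/m$. So
\eqref{eq:reference} implies
\begin{equation}\label{eq:phi-mean}
 |\bar\phi|\leq\ell/4+Cn/m .
\end{equation}

On the other hand, $\ent\eta_m=\ell-m\ell'+\frac n2\log(2\pi e/m)$, and (D)
applied to $\eta_m$ reads $\ell-m\ell'+\bar\phi\leq0$. Together with
\eqref{eq:phi-mean}, this gives $m\ell'\geq\frac34\ell-Cn/m$, that is,
\[
 (m^{-3/4}\ell)'\geq-Cnm^{-11/4}.
\]
By Laplace's method, $\ell(m)\to0$ as $m\to\infty$. Integrating from $m$ to
infinity yields $\ell(m)\leq Cn/m$, and \eqref{eq:phi-mean} completes the proof.
\end{proof}

\begin{proposition}\label{prop:tau}
For $m_0\leq m\leq\sqrt n/c_1$ and $|\beta|\leq1$,
\[
 \int_{\R^n}e^{-m\tau+\beta\phi}\,dx=(2\pi/m)^{n/2}(m/n)^{m/2}e^{O(m+n/m)} .
\]
\end{proposition}

\begin{proof}
In view of \eqref{eq:cap-a}, we need the moments of $1+\lambda$. Write
$x=\nabla\Lambda(e^vu)$ with $v\in\R$ and $u\in S^{n-1}$. In these coordinates
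the density of $\eta_m$ is proportional to
$e^{nv}\det\Sigma_x\,e^{-m\Lambda^*(x)}$. We have
\[
 \partial_v\Lambda^*=\lambda^2,\qquad
 |\partial_v\log\det\Sigma_x|\leq C\sqrt n\,\lambda,\qquad
 |\partial_v\log(1+\lambda)|\leq C\lambda .
\]
The second relation follows from \eqref{eq:dual}. The third follows from
$\partial_v\lambda^2=2\lambda^2+\int\ip{\theta_x}{y-x}^3d\mu^x$ and Borell's
lemma.

Let $|\kappa|\leq4m$. The product of the density with $(1+\lambda)^\kappa$ tends
to $0$ as $v\to\pm\infty$, by regularity. Integrating its derivative in $v$, we
get
\[
 \bigl|\E_m(1+\lambda)^\kappa(m\lambda^2-n)\bigr|
 \leq C\,\E_m(1+\lambda)^\kappa(\sqrt n+m)\lambda
 \leq\tfrac12\,\E_m(1+\lambda)^\kappa(m\lambda^2+n).
\]
The last step uses that $m$ and $n/m$ are large. Hence
$\E_m(1+\lambda)^{\kappa+2}\asymp(n/m)\,\E_m(1+\lambda)^\kappa$. Iterating from
$\kappa=0$ in both directions, we find that
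$\Upsilon=\log(1+\lambda)-\frac12\log(n/m)$ satisfies
$\E_me^{\pm2m\Upsilon}\leq e^{Cm}$.

By Proposition~\ref{prop:cramer}, also $\E_me^{\pm2\beta\phi}\leq e^{Cn/m}$.
Cauchy--Schwarz from above and Jensen's inequality from below give
$\E_me^{-m\Upsilon+\beta\phi}=e^{O(m+n/m)}$. Since
$e^{-m\tau}=e^{O(m)}(m/n)^{m/2}e^{-m\Lambda^*-m\Upsilon}$, the claim follows.
\end{proof}

\subsection{The estimate for small caps}

A superscript $\gamma$ refers to the Gaussian measure. Thus $M_t^\gamma$ is the
ball of radius $e^tI(e^{-t})$.

\begin{lemma}\label{lem:volume}
For all $t\geq c_1\sqrt n$,
\[
 \vol M_t\geq e^{-Ct}\vol M_t^\gamma,\qquad
 \int_{M_{t+1}}e^{\pm\phi}\,dx\leq e^{Ct}\vol M_t^\gamma .
\]
\end{lemma}

\begin{proof}
By Brunn--Minkowski, $V(t)=(\vol M_t)^{1/n}$ is concave. It is also smooth and
increasing for $t>0$, with $V(0)=0$. So for each $m>0$ the equation
$nV'(t)=mV(t)$ has a unique solution $t_m$, which is continuous in $m$ and
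satisfies $t_m\leq n/m$. Bounding $V$ by its tangent at $t_m$ gives
\begin{equation}\label{eq:laplace}
 \int e^{-m\tau}dx=m\int_0^\infty e^{-mt}\vol M_t\,dt
 \leq\frac{e^nn!}{n^n}\,e^{-mt_m}\vol M_{t_m}
 \leq3\sqrt n\,e^{-mt_m}\vol M_{t_m}.
\end{equation}
Let $m_0\leq m\leq\sqrt n/c_1$. By \eqref{eq:laplace} and
Proposition~\ref{prop:tau}, $\vol M_{t_m}\geq(c/m)^{n/2}$. For any $K\geq1$,
Proposition~\ref{prop:cramer} and $\Lambda^*\leq\tau$ give
$\vol M_{t_m}\leq e^{Kmt_m}(C/(Km))^{n/2}$. Taking $K$ to be a large absolute
constant, we see that $t_m\asymp n/m$. By continuity, every
$t\in[c_1\sqrt n,c_2n]$ equals $t_m$ for some such $m$, and then $m+n/m\leq Ct$.
All of this applies to $\gamma_n$ as well.

Fix $t$ in this interval. With the value of $m$ that belongs to $\mu$,
\eqref{eq:laplace} and Proposition~\ref{prop:tau} give
\[
 \vol M_t\geq\frac{e^{mt}}{3\sqrt n}\int e^{-m\tau}dx
 \geq e^{mt-Ct}\int e^{-m\tau^\gamma}dx\geq e^{-Ct}\vol M_t^\gamma .
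\]
With the value of $m$ that belongs to $\gamma_n$, they give
\[
 \int_{M_{t+1}}e^{\pm\phi}dx\leq e^{m(t+1)}\int e^{-m\tau\pm\phi}dx
 \leq e^{mt+Ct}\int e^{-m\tau^\gamma}dx\leq e^{C't}\vol M_t^\gamma .
\]
If $t>c_2n$, then $\vol M_t^\gamma=e^{O(t)}$. The first claim then follows from
$M_t\supset M_{c_2n}$, and the second from Proposition~\ref{prop:cramer} with
$m=m_0$.
\end{proof}

\begin{proposition}\label{prop:small}
The estimates \eqref{eq:key} hold whenever $L\geq c_0\sqrt n/3$.
\end{proposition}

\begin{proof}
Put $t=\log(1/q)$, so that $c_1\sqrt n\leq t\leq L$. By \eqref{eq:Dupin}, the
isoperimetric inequality and Lemma~\ref{lem:volume}, for $q'\leq q$ we have
\[
 \int p^{n-1}\Delta^2d\sigma
 \geq\Bigl(\frac{\vol K_{q'}}{\vol B_2^n}\Bigr)^{(n-1)/n}
 \geq e^{-Ct}\Bigl(\frac{q'I(q)}q\Bigr)^{n-1}.
\]
This gives the lower bound. For the upper bounds, use the barycenter $x$ of the
cap as the variable of integration. By \eqref{eq:Dupin} and \eqref{eq:speed},
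$dx\geq\frac12(p/q')^{n-1}\Delta^2\,du\,dq'$. Together with
\eqref{eq:pointwise} and Lemma~\ref{lem:volume}, this yields
\[
 \int\Delta^{\pm1}d\omega_q\leq\frac{e^{CL}}{\vol M_t^\gamma}
 \int_{M_{t+1}}e^{\mp\phi}dx\leq e^{C'L}.\qedhere
\]
\end{proof}

\section{The expected number of facets}

\subsection{Comparison with the Gaussian polytope}

\begin{theorem}\label{thm:main}
There is an absolute constant $C>0$ such that, for every $n\geq1$, every $N>n$
and every full-dimensional log-concave probability measure $\mu$ on $\R^n$,
\[
 N^{-C}F_N(\gamma_n)\leq F_N(\mu)\leq N^CF_N(\gamma_n).
\]
\end{theorem}

\begin{proof}
The number of facets lies between $1$ and $N^n$, so we may assume that $n$ is
large. The same bound shows that $F_N$ is continuous in total variation. As it is
also affinely invariant, we may assume that $\mu$ is regular and isotropic.

By Propositions~\ref{prop:large} and~\ref{prop:small}, \eqref{eq:key} holds for
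all $q\leq1/2$. Since
$(\int d\omega_q)^2\leq\int\Delta\,d\omega_q\int\Delta^{-1}d\omega_q$, it follows
that $\int\Delta^{-1}d\omega_q=e^{O(L)}$. In other words,
\[
 \int_{(1-1/n)q}^qJ_\mu(q')\,dq'=I(q)^{n-1}(n/q)^{O(1)} .
\]
Let $G_\mu(q)=\int_0^qJ_\mu$, and sum the last estimate over the points
$q_j=(1-1/n)^jq$. Each of the first $O(n)$ terms is at most
$I(q)^{n-1}(n/q)^C$. For the remaining ones $q_j/q$ is below a small absolute
constant, so $I(q_j)\leq I(q)\sqrt{q_j/q}$ and the terms decay geometrically.
Thus $G_\mu(q)=I(q)^{n-1}(n/q)^{O(1)}$ for $q\leq1/2$. For $q\geq1/2$, symmetry
gives $G_\mu(1/2)\leq G_\mu(q)\leq2G_\mu(1/2)$. The same holds for $\gamma_n$,
and therefore
\begin{equation}\label{eq:G}
 G_\mu(q)=(n/q)^{O(1)}G_{\gamma_n}(q)\qquad(0<q\leq1).
\end{equation}

The integral in \eqref{eq:facet} equals $\E G_\mu(W)$, where $W$ is the minimum
of $N-n$ independent uniform variables on $[0,1]$. Since $G_\mu$ is increasing
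and $\Prob(W>1/N)\geq1/e$, we have
$\E G_\mu(W)\asymp\E\,G_\mu(W)\1_{\{W>1/N\}}$, and likewise for $\gamma_n$. On
the event $\{W>1/N\}$ the factor in \eqref{eq:G} is $N^{O(1)}$. This proves the
theorem.
\end{proof}

\begin{corollary}[Subexponential samples]\label{cor:universal}
Let $n\to\infty$ and $N=N(n)>n$, with $\log N=o(n)$. Then
$F_N(\mu)=e^{o(n)}F_N(\gamma_n)$, uniformly over all full-dimensional log-concave
$\mu$ on $\R^n$. If also $N/n\to\infty$, then
\[
 F_N(\mu)=\Bigl((4\pi+o(1))\log\frac Nn\Bigr)^{(n-1)/2}.
\]
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:main} with \eqref{eq:BLR}.
\end{proof}

\subsection{The order of magnitude}

Let $U$ have the beta distribution with parameters $n$ and $N-n+1$, so that
$\E U=n/(N+1)$. Then \eqref{eq:facet} can be written as
\begin{equation}\label{eq:beta}
 F_N(\mu)=n^{O(1)}(2\pi)^{n/2}\,\E\bigl[U^{1-n}J_\mu(U)\bigr].
\end{equation}

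\begin{theorem}\label{thm:order}
Let $n\geq2$ and $N\geq2n$. Every full-dimensional log-concave probability
measure $\mu$ on $\R^n$ satisfies
\[
 F_N(\mu)\geq\bigl(c\min\{\log(N/n),\,n\}\bigr)^{(n-1)/2}.
\]
If $N\leq e^{bn}$, then also $F_N(\mu)\leq(C_b\log(N/n))^{(n-1)/2}$, where $C_b$
depends only on $b$.
\end{theorem}

\begin{proof}
As before, we may assume that $n$ is large and that $\mu$ is regular and
isotropic. For $\gamma_n$, the expectation in \eqref{eq:beta} is
$\E(I(U)/U)^{n-1}$. Since $U\leq3n/(2N)\leq3/4$ with probability at least $1/3$,
it is at least $(c\log(N/n))^{(n-1)/2}$. In the other direction,
\[
 (I(U)/U)^2\leq2\log(1/U)\leq2\log(N/n)+2n/(NU),
\]
and $\E U^{-k}\leq(2N/n)^k$ for $k=\lfloor n/2\rfloor$. So the expectation is at
most $(C\log(N/n))^{(n-1)/2}$. Theorem~\ref{thm:main} now gives the upper bound,
and the lower bound for $N\leq e^{3n}$.

For $N>e^{3n}$ we have $U\leq e^{-2n}$ with probability at least $1/2$. It
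therefore suffices to prove that, for $q=e^{-t}$ with $t\geq2n$,
\begin{equation}\label{eq:area}
 |S^{n-1}|\,q^{1-n}J_\mu(q)=\int_{\partial M_t}\Delta^{-1}dS\geq c^n .
\end{equation}
The equality here is \eqref{eq:Dupin}. For $z\in\R^n$ consider the convex body
\[
 B(z)=\{x:\KL{\mu^x}{\mu^z}\leq n\}=\{\Lambda^*_{\mu^z}\leq n\}.
\]
In coordinates where $\mu^z$ is isotropic, it has diameter at most $Cn$ by (E).
In the same coordinates it contains the body $M_n$ of $\mu^z$, so its volume is
at least $c^n$ by Lemma~\ref{lem:volume}.

By \eqref{eq:lambda} and \eqref{eq:cap-a}, $B(0)\subset M_t$. By regularity,
$B(z)$ is disjoint from $M_t$ when $|z|$ is large. Hence there is a point $z$
such that $M_t$ contains exactly half of the volume of $B(z)$. A surface that
bisects a convex body has area at least a constant times its volume divided by
its diameter \cite{LS}. In the isotropic coordinates of $\mu^z$ this gives
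\[
 \int_{\partial M_t\cap B(z)}e^{\phi(z)}\ip{\Sigma_zu}u^{1/2}\,dS\geq c^n,
\]
where $u$ is the normal of $M_t$. For $x\in B(z)$,
Proposition~\ref{prop:stability} shows that replacing $z$ by $x$ in the integrand
changes it by a factor $e^{O(n)}$. By \eqref{eq:cap-b} the integrand is thus
$e^{O(n)}\Delta^{-1}$, which proves \eqref{eq:area}.
\end{proof}

\section{Why the power of \texorpdfstring{$N$}{N} is needed}

We compute the exponential rate for three rotationally invariant measures. For
the first two, compare \cite{BLR,BO}.

\begin{proposition}\label{prop:examples}
Fix $\alpha>0$ and let $N=\lfloor e^{\alpha n}\rfloor$. Then
$F_N(\mu)=((2\pi y+o(1))\,n)^{n/2}$ as $n\to\infty$, where $y=2\alpha$ for the
Gaussian measure, $y=e^{2\alpha}-1$ for the uniform measure on the ball, and
$y>0$ solves $y-\frac12\log(1+y)=\alpha$ for the density proportional to
$e^{-n|x|}$.
\end{proposition}

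\begin{proof}
For a rotationally invariant measure, $q^{1-n}J_\mu(q)=(p\varsigma/q)^{n-1}$,
where $\varsigma^2$ is the variance of one coordinate of the section. We claim
that $(p\varsigma/q)^2\sim ny(\alpha)$ for $q=e^{-\alpha n}$, locally uniformly
in $\alpha>0$. For $\gamma_n$ this is the Gaussian tail estimate.

In the other two cases, Laplace's method shows that the convex functions
$-\frac1n\log\mu(x_1\geq r)$ converge to a smooth function $\alpha(r)$. Their
derivatives then converge too, so $p/q\sim n\alpha'(r)$. For the unit ball,
\[
 \alpha(r)=-\tfrac12\log(1-r^2),\qquad\alpha'(r)=r/(1-r^2),\qquad
 \varsigma^2\sim(1-r^2)/n .
\]
For the density $e^{-n|x|}$, the section at height $r$ concentrates at
$|x|=R$, where $R^2-R=r^2$, and
\[
 \alpha(r)=R-1-\tfrac12\log R,\qquad\alpha'(r)=r/R,\qquad\varsigma^2\sim R/n .
\]
This gives $y=r^2/(1-r^2)$ and $y=R-1$ respectively, as claimed.

By \eqref{eq:beta}, it remains to discard from \eqref{eq:facet} those $q$ with
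$|\frac1n\log(1/q)-\alpha|>\varepsilon$, for fixed $0<\varepsilon<\alpha$. Let
$q_1=e^{-(\alpha+\varepsilon)n}$. Lemma~\ref{lem:BP} and Theorem~\ref{thm:order},
applied with sample size $\lfloor1/q_1\rfloor$, give
$G_\mu(q_1)\leq q_1^ne^{O(n\log n)}$, with a constant depending on $\alpha$.
Hence the range $q<q_1$ contributes at most $e^{-\varepsilon n^2+O(n\log n)}$.
For $q>e^{-(\alpha-\varepsilon)n}$ the factor $(1-q)^{N-n}$ is doubly
exponentially small, while $G_\mu(1)\leq n^{O(1)}$ by Lemma~\ref{lem:BP} with
sample size $n+1$.
\end{proof}

For every $\alpha>0$, the value of $y$ is larger than $2\alpha$ for the ball and
smaller than $2\alpha$ for the exponential density. So the assumption
$\log N=o(n)$ in Corollary~\ref{cor:universal} cannot be relaxed. As
$\alpha\to0$ the two values are $2\alpha(1\pm\alpha+O(\alpha^2))$, and the
corresponding ratios $F_N(\mu)/F_N(\gamma_n)$ are $N^{\pm1/2+O(\alpha)+o(1)}$.
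Neither power of $N$ in Theorem~\ref{thm:main} can therefore be replaced by
$N^{o(1)}$.

\begin{remark}\rm
We have not determined the best constant in Theorem~\ref{thm:main}; the examples
show that it is at least $1/2$. When $\log N$ is much larger than $n$, the upper
bound \eqref{eq:BP-upper} of \cite{BP} and the lower bound of
Theorem~\ref{thm:order} are more precise than Theorem~\ref{thm:main}, and we do
not identify the extremal measures. Our arguments use log-concavity throughout,
so they do not apply to the atomic product measures that are also studied in
\cite{BP}.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{AKSW} S. Artstein-Avidan, B. Klartag, C. Sch\"utt and E. Werner,
Functional affine-isoperimetry and an inverse logarithmic Sobolev inequality,
\emph{J. Funct. Anal.} 262 (2012), 4181--4204.

\bibitem{BK} K. Balasubramanian and S. Kasiviswanathan, A dimension-free bound on
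the Poincar\'e constant of isotropic log-concave measures, arXiv:2610.07728.

\bibitem{BL} I. B\'ar\'any and D. G. Larman, Convex bodies, economic cap
coverings, random polytopes, \emph{Mathematika} 35 (1988), 274--291.

\bibitem{Bizeul} P. Bizeul, Optimal $MM^*$ bounds for convex bodies,
arXiv:2607.29458.

\bibitem{BKL} P. Bizeul, B. Klartag and J. Lehec, Presenting a proof of the
Kannan--Lov\'asz--Simonovits conjecture, arXiv:2610.05474.

\bibitem{BobkovLedoux} S. G. Bobkov and M. Ledoux, From Brunn--Minkowski to
Brascamp--Lieb and to logarithmic Sobolev inequalities, \emph{Geom. Funct.
Anal.} 10 (2000), 1028--1052.

\bibitem{BO} G. Bonnet and E. O'Reilly, Facets of spherical random polytopes,
\emph{Math. Nachr.} 295 (2022), 1901--1933.

\bibitem{BLR} K. J. B\"or\"oczky, G. Lugosi and M. Reitzner, Facets of
high-dimensional Gaussian polytopes, \emph{J. Geom. Anal.} 34 (2024);
arXiv:1808.01431.

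\bibitem{BGVV} S. Brazitikos, A. Giannopoulos, P. Valettas and B.-H. Vritsiou,
\emph{Geometry of Isotropic Convex Bodies}, Amer. Math. Soc., 2014.

\bibitem{BM} S. Brazitikos and E. Milman, Thin-shell implies small-ball deviation
via Gaussian tilts, arXiv:2608.20816.

\bibitem{BP} S. Brazitikos and M. Pafis, Many facets in random polytopes from
product and log-concave measures, arXiv:2608.26692.

\bibitem{Caffarelli} L. A. Caffarelli, Monotonicity properties of optimal
transportation and the FKG and related inequalities, \emph{Comm. Math. Phys.}
214 (2000), 547--563.

\bibitem{CK} Y. Chen and B. Klartag, Digesting the proof of the sharp thin-shell
inequality, arXiv:2607.23307.

\bibitem{CE} D. Cordero-Erausquin, Transport inequalities for log-concave
measures, quantitative forms, and applications, \emph{Canad. J. Math.} 69
(2017), 481--501.

\bibitem{Eldan} R. Eldan, Thin shell implies spectral gap up to polylog via a
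stochastic localization scheme, \emph{Geom. Funct. Anal.} 23 (2013), 532--569.

\bibitem{Fathi} M. Fathi, Stein kernels and moment maps, \emph{Ann. Probab.} 47
(2019), 2172--2185.

\bibitem{GP} A. Giannopoulos and M. Pafis, Wet-part doubling for log-concave
probability measures, arXiv:2611.29020.

\bibitem{GSV} D. Guo, S. Shamai and S. Verd\'u, Mutual information and minimum
mean-square error in Gaussian channels, \emph{IEEE Trans. Inform. Theory} 51
(2005), 1261--1282.

\bibitem{HSW} H. Huang, B. A. Slomka and E. M. Werner, Ulam floating bodies,
\emph{J. London Math. Soc.} 100 (2019), 425--446.

\bibitem{Klartag} B. Klartag, On convex perturbations with a bounded isotropic
constant, \emph{Geom. Funct. Anal.} 16 (2006), 1274--1290.

\bibitem{KLslicing} B. Klartag and J. Lehec, Affirmative resolution of Bourgain's
slicing problem using Guan's bound, \emph{Geom. Funct. Anal.} 35 (2025).

\bibitem{KLnotes} B. Klartag and J. Lehec, Isoperimetric inequalities in
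high-dimensional convex sets, arXiv:2406.01324.

\bibitem{LR} B. Leroux and L. Rademacher, Estranged facets and $k$-facets of
Gaussian random point sets, arXiv:2307.00687.

\bibitem{Letwin} B. Letwin, The KLS constant is $O(\log^{1/4}n)$,
arXiv:2607.24164.

\bibitem{LS} L. Lov\'asz and M. Simonovits, Random walks in a convex body and an
improved volume algorithm, \emph{Random Structures Algorithms} 4 (1993),
359--412.

\bibitem{Maurey} B. Maurey, Some deviation inequalities, \emph{Geom. Funct.
Anal.} 1 (1991), 188--197.

\bibitem{McCann} R. J. McCann, A convexity principle for interacting gases,
\emph{Adv. Math.} 128 (1997), 153--179.

\bibitem{Pafis} M. Pafis, Random polytopes under wet-part doubling,
arXiv:2612.01179.

\bibitem{Ryabogin} D. Ryabogin, On bodies floating in equilibrium in every
orientation, arXiv:2010.09565.

\bibitem{Schneider} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski
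Theory}, 2nd ed., Cambridge Univ. Press, 2014.

\bibitem{SW} R. Schneider and W. Weil, \emph{Stochastic and Integral Geometry},
Springer, 2008.

\end{thebibliography}

\end{document}
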